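\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Enc}{\mathrm{Enc}}

\begin{document}

\begin{center}
{\LARGE Quantum computer as a reversible machine?\\ Stability without dissipation in information processing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Alicki argued that a gate on a thermally protected qubit dissipates work of the order of $kT$ times the logarithm of the qubit's life-time, and that this obstructs large scale quantum computation. The minimal cost is determined here within his Markovian model of thermodynamics. A spin lattice with bounded local interactions, permanently coupled to a bath at a fixed low temperature, is proved to run any quantum circuit with error $\epsilon$ and \emph{total} work $\epsilon kT$. The time is polynomial, and the number of spins per qubit polylogarithmic, in the circuit size and $1/\epsilon$. The life-time of a qubit stays exponential in its linear size throughout. No measurements or fresh ancillas are used. Erasing such a stable bit costs $kT\ln2$, and this work can be recovered. The lattice is seven-dimensional and the control fields are assumed exact.
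\end{abstract}

\section{Introduction}

The subject of this paper is the following question: \emph{Must a quantum computer pay for the stability of its data with dissipated work?}

Alicki \cite{A09} answered yes. He argued that a scalable quantum memory could drive a perpetuum mobile, and traced the contradiction to a conflict between stability and reversibility. His Hypothesis II says that a gate on a state of life-time $\tau_{\rm life}$ dissipates the work
\begin{equation}
W_g\simeq kT\ln(\tau_{\rm life}/\tau_0),
\label{hyp}
\end{equation}
where $\tau_0$ is a microscopic time. This position was developed in \cite{A13,AH}. There the cost per gate grows with the length of the computation, and stable information is held not to be a thermodynamic resource.

\emph{Storage} is by now well understood. Thermally stable qubits exist in four dimensions \cite{DKLP,AHHH} and in three \cite{BDL}, and the four-dimensional ones tolerate perturbations \cite{pert}. These results do not concern the cost of \emph{processing}. Active error correction produces heat continually \cite{heat}, and the autonomous computer of \cite{DST} relies on dissipation far from equilibrium. Gates by slow deformation of stabilizer Hamiltonians were introduced in \cite{holo}, but long computations then still need active correction.

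The closest construction is the seven-dimensional self-correcting computer of Bombin, Chhajlany, Horodecki and Martin-Delgado \cite{BCHM}. Its universal set of operations includes measurements, and it was not shown to be thermodynamically reversible. Equilibration inside a logical sector \cite{BGL} and transport of Gibbs states inside a phase \cite{MKS} have been proved for specially designed quasi-local dynamics, as opposed to a bath coupled to single spins. For classical bits, nearly reversible logic goes back to Landauer and Bennett \cite{LB}.

This leaves a sharper question: \emph{Can universal quantum computation be reliable and thermodynamically reversible at once, with the temperature, the interaction strength and the bath coupling all fixed?}

We prove that it can, to our knowledge for the first time. The estimate (\ref{hyp}) is replaced by the exact limiting costs, which are zero for every circuit (Theorems 1 and 2) and $kT\ln2$ for erasure (Theorem 3). Both are approached in polynomial time, the criterion of effectiveness adopted in \cite{A09}. The main text gives the construction and the results. The estimates behind them are proved in the Appendices.

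\section{Thermodynamics of a driven spin lattice}

We use the model of \cite{DS}, which is that of Appendix I in \cite{A09}. Spins-1/2 occupy the sites of $\{0,\dots,2L\}^6\times\{1,\dots,n\}$, and distances are taken in the maximum norm. The $N=(2L+1)^6$ spins with a common last coordinate form a \emph{block}, which will carry one qubit. The coupling constant and $\hbar$ are set to 1.

The Hamiltonian $H(t)$ is continuous and piecewise smooth. At each time it is a sum of commuting terms whose range, norm and number per site are bounded by absolute constants. Every spin is always coupled to the bath:
\begin{equation}
\dot\rho=\mathcal G_t\rho=-i[H(t),\rho]+\mathcal L_t\rho,\quad
\mathcal L_t\rho=\sum_{A,\omega}\gamma(\omega)\Bigl(A_\omega\rho A_\omega^\dagger-\tfrac12\{A_\omega^\dagger A_\omega,\rho\}\Bigr).
\label{me}
\end{equation}
Here $A$ runs over the single-spin Pauli operators, and $A_\omega$ is the part of $A$ that lowers $H(t)$ by $\omega$. The function $\gamma$ is continuous and strictly positive, with $\gamma(-\omega)=e^{-\beta\omega}\gamma(\omega)$ and $\beta=1/kT$. Because the terms of $H(t)$ commute, each $A$ has boundedly many components $A_\omega$, of bounded support and frequency.

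The Gibbs state $\pi_t\propto e^{-\beta H(t)}$ satisfies $\mathcal G_t\pi_t=0$. The propagator $\Phi_t$ is completely positive and contracts the trace norm. Work, heat and entropy production are
\begin{equation}
W=\int\Tr(\rho\dot H)\,dt,\qquad Q=\int\Tr(\dot\rho H)\,dt,\qquad \Sigma=\Delta S-Q/T\ge0,
\label{laws}
\end{equation}
with $S=-k\Tr\rho\ln\rho$.

Below, $C$ and $c$ are positive constants depending only on $\beta$ and $\gamma$. We may assume $L$ large, since bounded $L$ is covered by enlarging $C$.

\section{Stable qubits of variable shape}

A block carries a toric code with boundaries, and its dimension will change during the computation. A \emph{shape} is a vector $\ell\in\{-L,\dots,L\}^6$. Its \emph{cells} are the points $x\in\prod_i\{0,\dots,2|\ell_i|\}$, with degrees
\[
\deg x=\sum_{i:\ x_i\ \rm odd}\mathrm{sign}\,\ell_i .
\]
Sets of cells are treated as vectors over $\mathbb F_2$. Let $\partial x$ be the sum of those cells $x\pm e_i$ that have degree $\deg x-1$. This defines a chain complex $K(\ell)$, the tensor product of six one-dimensional complexes. Each factor has one-dimensional homology, located in degree 0. By the K\"unneth formula so does $K(\ell)$. Transposing $\partial$ and reversing the degrees gives $K(-\ell)$.

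The spins at cells of degree 0 are \emph{active} and the rest of the block is \emph{idle}. There are three types of commuting \emph{checks}:\\
i) for each cell $z$ of degree $-1$, the product $Z(\partial^Tz)$ of $Z$ over the adjacent active spins;\\
ii) for each cell $y$ of degree $+1$, the analogous product $X(\partial y)$;\\
iii) for each idle spin, its operator $Z$.\\
The \emph{syndrome} $s$ is the set of violated checks, and the standard Hamiltonian is $H_\ell=|s|$.

The code space $s=\emptyset$ is one qubit, with logical operators $X(\xi)$ and $Z(\zeta)$. The set $\xi$ consists of the cells with all coordinates even and $x_i=0$ whenever $\ell_i>0$. The set $\zeta$ is defined likewise with $\ell_i<0$. Three shapes are familiar:
\begin{center}
\begin{tabular}{ll}
$\ell^*=(L,L,-L,-L,0,0)$ & the four-dimensional toric code,\\
$(0,0,-L,-L,0,0)$ & the two-dimensional Ising ferromagnet,\\
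$(0,0,0,0,0,0)$ & a bare spin.
\end{tabular}
\end{center}

At positive temperature the qubit is a subsystem, as in \cite{AHHH,BCHM}. Split $s$ by block and by type, and then into components connected by steps of length at most 2. Call these components \emph{pieces}. There is no homology in degrees $\pm1$, so being a syndrome is a local cycle condition, and every union of pieces is a syndrome.

Lemma 1 in Appendix I gives, for each piece $g$, a Pauli operator $F(g)$ with syndrome $g$ and weight at most $6L|g|$. Let $F(s)$ be the product over the pieces of $s$. For code vectors $\psi$, the identification $F(s)\psi\leftrightarrow\psi\otimes|s\rangle$ factorizes the Hilbert space. For a logical operator $P$ and a logical state $\varrho$ put
\begin{equation}
\bar P=P\otimes I,\qquad \Enc(\varrho)=\varrho\otimes\sum_s\pi(s)|s\rangle\langle s|,
\label{enc}
\end{equation}
where $\pi(s)$ is the Gibbs distribution of syndromes. For the ferromagnet, the encoded basis states are the two magnetized phases.

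A logical Pauli operator is \emph{protected} if two conditions hold on every block. A factor $Z$ or $Y$ occurs only if at least two $\ell_i$ equal $-L$. A factor $X$ or $Y$ occurs only if at least two $\ell_i$ equal $L$. A shape with two entries $L$ and two entries $-L$ is called \emph{safe}.

The energy of $\Enc(\varrho)$ does not depend on $\varrho$, and its entropy is $S(\varrho)$ plus a constant. By (\ref{laws}), any closed path of Hamiltonians taking $\Enc(\varrho)$ to $\Enc(\varrho')$ has
\begin{equation}
W\ge T\,[S(\varrho)-S(\varrho')].
\label{lower}
\end{equation}
If the final state is reached with a small trace-norm error $\delta$, the Fannes inequality \cite{Fannes} bounds the correction by $C(nN\delta-\delta\ln\delta)$. The next two sections show that (\ref{lower}) is sharp for gates and for erasure.

\section{Stability with reversibility}

The argument for (\ref{hyp}) assumes that a gate lifts the state over a fixed barrier. One can instead move the barrier together with the state. To negate the bit in a ferromagnet, for instance, one slowly turns each spin together with the couplings attached to it. The spectrum never changes, and the final Hamiltonian equals the initial one. Universality requires changes of shape as well. These alter the thermal excitations, so the bath must equilibrate the excitations without disturbing the qubit.

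Consider up to three adjacent blocks. A Hamiltonian is \emph{admissible} for their shapes if it is a function $E(s)=\sum_x E_x(s)$ of the syndrome, where $E_x$ depends only on the checks within distance $r$ of the site $x$, and
\begin{equation}
E_x(\emptyset)=0,\qquad 0\le E_x\le r,\qquad E(s)\ge|s|/r .
\label{adm}
\end{equation}
The absolute constant $r\ge2$ is fixed large enough for the Hamiltonians of Appendix III and their pairwise sums. The protocol uses two kinds of \emph{steps}, each of duration $\tau$, with $\lambda=t/\tau$.\\[4pt]
A) \emph{Tuning.} $H(t)=H+\lambda h$, where $H$ and $H+h$ are admissible and $h$ is one bounded local term.\\[4pt]
B) \emph{Rotation.} $H(t)=R_\lambda HR_\lambda^\dagger$ with $R_\lambda=e^{-i\lambda h}R_0$. Here $H$ is admissible with integer spectrum, $R_0$ is an initial part of a local circuit of bounded depth, and $e^{-ih}$ is its next gate.\\[4pt]
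We set $\bar P_t=\bar P$ during a tuning and $\bar P_t=R_\lambda\bar PR_\lambda^\dagger$ during a rotation. The encoding (\ref{enc}) is rotated in the same way. Appendix II proves the following estimate.

\begin{proposition}
There is an absolute constant $\beta_0$ such that for every $\beta\ge\beta_0$ there is $\alpha>0$ with the following property. If $2\le\tau\le e^{\sqrt L}$ and $P$ is protected, then throughout any step
\begin{equation}
\|\Phi_t(\pi_0\bar P_0)-\pi_t\bar P_t\|_1\le CL^{10}\tau^{-\alpha}.
\label{step}
\end{equation}
If the Hamiltonian is frozen at any point of a step, then for all $t\geq0$
\begin{equation}
\|e^{t\mathcal G}(\pi\bar P)-\pi\bar P\|_1\le Cte^{-cL}.
\label{life}
\end{equation}
\end{proposition}

Steps are assembled into \emph{moves}. A move from shapes $\ell$ to shapes $\ell'$ is specified by a local circuit $V$ of bounded depth and two Hamiltonians $H_1$ and $H_2=VH_1V^\dagger$. These have integer spectrum and are admissible for $\ell$ and $\ell'$ respectively. We require that $V$ map each vector of syndrome $s$ to a superposition of vectors whose new syndromes lie within distance $r$ of $s$. In particular $V$ maps code space to code space, and so defines a logical gate.

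To execute the move, tune $H_\ell$ to $H_1$, rotate by the gates of $V$ one at a time, and tune $H_2$ to $H_{\ell'}$. In each tuning stage, first add the terms of the new Hamiltonian and then remove those of the old one. This preserves admissibility. A move takes $O(N)$ steps. Appendix III constructs the moves we need.

\begin{proposition}
There are moves that\\
i) change one $\ell_i$ by $\pm1$ and act as the logical identity;\\
ii) change $\ell$ to $-\ell$ and act as the Hadamard gate;\\
iii) act as NOT on a block, or as SWAP on two adjacent blocks of equal shape;\\
iv) act as the doubly controlled phase gate CCZ on three adjacent blocks of shapes $L(+,+,-,-,-,-)$, $L(-,-,+,+,-,-)$, $L(-,-,-,-,+,+)$.
\end{proposition}

From now on $\beta\ge\beta_0$ is fixed, $2\le\tau\le e^{\sqrt L}$, and $\alpha$ is decreased when necessary. Put
\[
\eta=CL^{24}\tau^{-\alpha}.
\]

\begin{theorem}
Let $G$ be NOT, Hadamard, SWAP or CCZ on adjacent blocks of shape $\ell^*$. There is a closed path of Hamiltonians, of duration at most $CL^7\tau$, whose propagator $\Phi$ and work $W$ satisfy
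\[
\|\Phi(\Enc\,\varrho)-\Enc(G\varrho G^\dagger)\|_1\le\eta,\qquad |W|\le\eta\,kT
\]
for every logical state $\varrho$, possibly entangled with a reference system. Every Hamiltonian on the path, if held fixed for a time $t$, stores its encoded states with error at most $Cte^{-cL}$.
\end{theorem}

\begin{proof}
Any two safe shapes with entries in $\{0,\pm L\}$ are joined by $O(L)$ moves of type i) through safe shapes. To see this, first shrink until exactly two entries are zero. Growing a zero entry to $\pm L$ and then shrinking another entry of that sign exchanges a zero with a nonzero entry. Such exchanges generate all rearrangements. Hence $G$ is realized by reshaping, one move of type ii), iii) or iv), and reshaping back. This takes $O(L^7)$ steps, during which all Pauli operators are protected.

On $j\le3$ qubits write $\varrho=2^{-j}\sum_PP\otimes B_P$, where $B_P$ acts on the reference and $\|B_P\|_1\le1$. Then $\Enc(\varrho)=\sum_P\pi\bar P\otimes B_P$, so it is enough to follow the operators $\pi\bar P$. Errors add, because the propagators are contractions. Each step contributes (\ref{step}). After each circuit $V$, the rotated encoding must be replaced by the encoding of the new shape, with the logical gate applied. By Lemma 4 this contributes $CNe^{-c\sqrt L}\le CN\tau^{-\alpha}$. So the state is always within $CL^{17}\tau^{-\alpha}$ of the ideal encoded state.

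On the ideal state, $\Tr(\rho\dot H)$ is the time derivative of the free energy $-kT\ln\Tr\,e^{-\beta H}$. In a tuning this holds because $\dot H$ is a function of the syndrome. In a rotation both quantities vanish, because $\dot H=-i[h,H(t)]/\tau$ and the ideal state commutes with $H(t)$. The ideal work on a closed path is therefore zero. Since $\int\|\dot H\|dt\le CL^7$, the bound on $W$ follows. The last assertion is (\ref{life}).
\end{proof}

For $\tau=L^{25/\alpha}$ the gate takes polynomial time, the life-time is at least of order $e^{cL}$, and the work is $O(kT/L)$. Formula (\ref{hyp}) would demand work of order at least $L\,kT$. \emph{Hypothesis II is therefore false in this model.}

Hadamard and CCZ generate the Toffoli gate, and Hadamard and Toffoli are universal for quantum computation \cite{univ}. The cost of an entire computation can also be made to vanish.

\begin{theorem}
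Let $U$ be a circuit of $M\ge1$ gates NOT, Hadamard and CCZ on $n$ qubits, and let $0<\epsilon<1/2$. There is a closed path of Hamiltonians on $O(n\ln^{12}(nM/\epsilon))$ spins, of duration polynomial in $nM/\epsilon$, such that for every $\varrho$
\[
\|\Phi(\Enc\,\varrho)-\Enc(U\varrho U^\dagger)\|_1\le\epsilon,\qquad |W|,\ |Q|,\ T\Sigma\ \le\ \epsilon\,kT .
\]
If $U$ maps a basis state $|x\rangle$ to a basis state $|y\rangle$, then for the input $x$ the same holds for a path that begins and ends with $n$ Ising ferromagnets.
\end{theorem}

\begin{proof}
Inserting SWAPs gives $M'\le CnM$ gates on adjacent blocks. During a gate the other blocks evolve independently, and by (\ref{life}) each acquires an error at most $CL^7\tau e^{-cL}\le C\eta$. The state thus stays within $\delta=CnM'\eta$ of the ideal one. As before, $|W|\le CL^7M'\delta$.

The ideal initial and final states have equal energy and equal entropy. The actual energy changes by at most $CnN\delta$, which bounds $Q$ through the First Law. The Fannes inequality gives $|\Delta S|\le Ck(nN\delta-\delta\ln\delta)$, which bounds $\Sigma$. Now take $L=\lceil\ln^2\tau\rceil$ and let $\tau$ be a sufficiently high fixed power of $nM/\epsilon$.

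For the last assertion, grow axes 1 and 2 of each ferromagnet at the start and shrink them at the end. A basis state involves only $I$ and $Z$, and these are protected during all the added moves.
\end{proof}

{\bf Remark} \emph{If $U|x\rangle$ is only $\delta'$-close to a basis state in trace norm, the error grows by $\delta'$ and the work by at most $CnL^7\delta'$. For a bounded-error decision algorithm, majority voting, copying and uncomputing make $\delta'$ exponentially small \cite{BBBV}. The answer then appears as the magnetization of a ferromagnet, and the workspace is returned blank.}

\section{Landauer's Principle and the perpetuum mobile}

It remains to find the price of a blank ferromagnet. Appendix IV shows that stability adds nothing to the bound (\ref{lower}).

\begin{theorem}
For a ferromagnet there is a closed path of Hamiltonians, of duration at most $CL^7\tau$, that takes the Gibbs state $\Enc(I/2)$ to within $\eta$ of $\Enc(|0\rangle\langle0|)$, with $|W-kT\ln2|\le\eta\,kT$. The reversed path takes $\Enc(|0\rangle\langle0|)$ to within $\eta$ of the Gibbs state, with $|W+kT\ln2|\le\eta\,kT$.
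\end{theorem}

A known bit with an exponentially long life-time is therefore worth $kT\ln2$, and the exchange can be made in either direction in polynomial time. In particular the computer can start from complete thermal equilibrium.

The cycle of \cite{A09} measures a stable qubit, swaps it with a relaxing one, and uses the outcome to extract $kT\ln2$ from the latter. After the swap the memory no longer holds the outcome, so a record must be kept elsewhere. By Theorem 2 the outcome can be copied onto a blank stable block at negligible cost, as Hypothesis I of \cite{A09} suggests. After the extraction, however, the record is a random bit, independent of both qubits. Restoring it costs at least $kT\ln2$ by (\ref{lower}), and in the limit no more by Theorem 3. Bennett's resolution of the paradox \cite{LB} thus applies unchanged to stable information.

\section{Conclusions}

In the model (\ref{me}), stability imposes no thermodynamic cost on universal quantum computation beyond that required by the Second Law. Thermal excitations are present at a positive density all the time. They remain in equilibrium, so their creation and removal produce almost no entropy.

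The result has several limits. Equation (\ref{me}) is taken as the model and is not derived here from a Hamiltonian bath. Work means average work done by exact classical fields, so the cost of the controller itself, a concern raised in \cite{AH}, is not included. The lattice is seven-dimensional, and the three-dimensional problem posed in \cite{BDL} is not solved. Finally, the proved gate error decreases only as a power of the gate time, and no exponent has been optimized.

\bigskip
\noindent\textbf{Appendix I. Geometry and statistics of syndromes}
\medskip

A \emph{flip} is a single-spin $X$ or $Z$. A \emph{cluster} of a set of checks is a component connected by steps of length at most $2r+2$, regardless of type and block. Clusters of a syndrome are unions of pieces, hence syndromes. An admissible energy is additive over clusters.

\begin{lemma}
A syndrome of size $m$ can be removed by at most $6Lm$ flips, with all intermediate syndromes of size at most $13m$.
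\end{lemma}

\begin{proof}
Treat blocks and types in turn. Idle spins are trivial, and $X$-checks are dual to $Z$-checks. So let $g$ be a cycle of degree $-1$. Applying $X$ to a set $f$ of active spins adds $\partial f$ to $g$. Fix an axis and write $g=\sum_j[j]\otimes g_j$, where $g_j$ is a chain of the cross-section, whose boundary map is $\partial_\perp$.

On a positive axis the cycle condition gives $\partial_\perp g_{2j}=g_{2j-1}+g_{2j+1}$. Suppose all layers beyond $2j>0$ are empty, and flip $[2j-1]\otimes g_{2j}$. This empties layers $2j$ and $2j-1$ and adds $g_{2j}$ to layer $2j-2$. Repeat until only layer 0 remains.

On a negative axis the condition gives $\partial_\perp g_{2j+1}=g_{2j}+g_{2j+2}$. Choose an even layer $2j_0$ of least size. For $j=j_0,j_0+1,\dots$ flip $[2j+2]\otimes g_{2j+1}$, using the current $g_{2j+1}$. This transfers $g_{2j+1}$ to layer $2j+3$, or out of the box, and replaces $g_{2j+2}$ by $g_{2j_0}$. Proceed symmetrically on the other side of $2j_0$.

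None of these layer operations increases $|g|$. Each uses at most $m$ flips, and a flip changes at most 12 checks. Treating axis $i$ takes at most $L$ operations and leaves no cell with $x_i$ odd. Later axes preserve this property, since their result is built from slices of $g$. After six axes all remaining cells have degree 0. Since $g$ has degree $-1$, it is empty.
\end{proof}

We take $F(g)$ to be the product of these flips. The next two lemmas adapt the Peierls argument of \cite{DKLP,AHHH,BCHM}.

\begin{lemma}
Let $s,s'$ be independent Gibbs samples for an admissible energy, with $\beta\ge\beta_0$. The probability that $s\cup s'$ has a cluster of size at least $m$ is at most $CNe^{-m}$.
\end{lemma}

\begin{proof}
Prescribe a cluster of size $j$ and its intersections with $s$ and $s'$. There are at most $NC_0^j$ choices, with $C_0$ absolute. Deleting the prescribed intersections is injective and lowers $E(s)+E(s')$ by at least $j/r$. The probability is therefore at most $\sum_{j\ge m}NC_0^je^{-\beta j/r}$. Take $\beta_0=r(1+\ln C_0)$.
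\end{proof}

Call an operator \emph{local} if it acts on at most $d$ spins. The absolute constant $d$ is chosen to cover the operators $A_\omega$, $A_\omega^\dagger A_\omega$ and $h$, the flips, and their conjugates by our circuits. Let $\Pi$ project on the syndromes whose pieces have size at most $\kappa L$.

\begin{lemma}
For a small absolute $\kappa>0$, every protected $P$ and local $B$ satisfy $[\bar P,B]\Pi=\Pi[\bar P,B]=0$.
\end{lemma}

\begin{proof}
By linearity let $B$ be a Pauli operator, changing $s$ to $s'$. Only boundedly many pieces are affected, and the factors $F(g)$ of the others cancel in $D=F(s')^\dagger BF(s)$. So $D$ is a Pauli operator with empty syndrome and weight $O(L(\kappa L+1))<L^2$.

On the code space $Z(\zeta)$ equals each of its even translates along the negative axes. If $Z$ is protected, there are at least $(L+1)^2$ disjoint translates, and $D$ misses one of them. The same argument applies to $X(\xi)$. Hence $D$ commutes with $P$ on the code space, and
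\[
\bar PBF(s)\psi=F(s')PD\psi=F(s')DP\psi=B\bar PF(s)\psi .
\]
The second identity follows by taking adjoints.
\end{proof}

\begin{lemma}
Let a move have circuit $V$ and logical gate $G$, and let $\pi_1,\pi_2$ be the Gibbs states of $H_1,H_2$. Suppose $P$ is protected before the move and $P'=GPG^\dagger$ is a combination of Pauli operators protected after it. Then
\[
\|V\pi_1\bar PV^\dagger-\pi_2\bar P'\|_1\le CNe^{-c\sqrt L}.
\]
\end{lemma}

\begin{proof}
The operators $\bar P$ and $O=V^\dagger\bar P'V$ agree on the code space. Let all clusters of $s$ have size at most $m=c\sqrt L$. Create them one at a time by reversing Lemma 1. Each intermediate syndrome differs in at most $13m$ checks from a union of clusters of $s$, so its clusters have size $O(m^2)$. After $V$, each piece lies within distance $r$ of a single such cluster, and also has size $O(m^2)$. For small $c$ these sizes are below $\kappa L$.

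Apply Lemma 3 to each flip $A$, and to $VAV^\dagger$ in the new shape. It shows that both $\bar P$ and $O$ commute with the successive flips acting on a code vector. Hence they agree on all vectors of syndrome $s$. The remaining syndromes have Gibbs weight at most $CNe^{-m}$ by Lemma 2, and $V\pi_1V^\dagger=\pi_2$.
\end{proof}

For an admissible Hamiltonian, (\ref{me}) preserves the functions of the syndrome. On them it is a reversible Markov chain, in which $A$ causes the jump $s\to s^A$ at the rate $\gamma(E(s)-E(s^A))\in[c,C]$. Its Dirichlet form is
\[
\mathcal D(u)=\tfrac12\sum_{s,A}\pi(s)\,\gamma\bigl(E(s)-E(s^A)\bigr)\,\bigl(u(s^A)-u(s)\bigr)^2 .
\]
We need no spectral gap, only the following weak Poincar\'e inequality. Its proof combines the exchange of two configurations \cite{JS} with truncation to small clusters \cite{CG}. Inequalities of this kind were applied to annealing in \cite{HMRW}.

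\begin{lemma}
There is a constant $C_1$ such that for every real function $u$ and integer $m\ge1$
\[
\mathrm{Var}_\pi u\le L^{20}e^{C_1m}\,\mathcal D(u)+CNe^{-m}\|u\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Write $\mathrm{Var}_\pi u=\frac12\mathbb E(u(s)-u(s'))^2$ with $s,s'$ independent. By Lemma 2, the pairs for which $s\cup s'$ has a cluster larger than $m$ give the second term.

Order the at most $CN$ clusters of $s\cup s'$ by a fixed rule. Let $(s_j,s_j')$ result from exchanging $s$ and $s'$ on the first $j$ clusters, or on all of them if there are fewer. This map is an involution preserving $E(s)+E(s')$, so $s_j$ has law $\pi$. The sequence $s_j$ leads from $s$ to $s'$. For the remaining pairs, each increment belongs to the family $\Gamma$ of syndromes contained in a connected set of at most $m$ checks, and $|\Gamma|\le NC^m$. By Cauchy--Schwarz these pairs contribute at most
\[
CN^2\sum_{g\in\Gamma}\mathbb E\bigl(u(s+g)-u(s)\bigr)^2 .
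\]
Here the expectation may be restricted to those $s$ whose clusters have size at most $m$.

For fixed $g$, Lemma 1 gives a path of flips $\emptyset=g^0,\dots,g^p=g$ with $p\le6Lm$ and $|g^i|\le13m$. By (\ref{adm}), $\pi(s)\le e^{Cm}\pi(s+g^i)$. A second use of Cauchy--Schwarz bounds each expectation by $Cp^2e^{Cm}\mathcal D(u)$. Finally, $N^3L^2\le CL^{20}$.
\end{proof}

\bigskip
\noindent\textbf{Appendix II. Dynamics during a single step}
\medskip

We prove Proposition 1. Let $\rho_t=\Phi_t\pi_0$. For any operator-valued function $Y_t$, Duhamel's formula gives
\begin{equation}
\|Y_t-\Phi_tY_0\|_1\le\int_0^t\|\dot Y_{t'}-\mathcal G_{t'}Y_{t'}\|_1\,dt' .
\label{duh}
\end{equation}

\emph{i) Domination.} In a tuning, $\dot\pi=-\beta(h-\Tr\,\pi h)\pi/\tau$. In a rotation, $\dot\pi=-i[h,\pi]/\tau$, and $\|\pi^{-z}h\pi^{z}\|\le C$ for real $|z|\le1$, because only boundedly many of the commuting terms of $H(t)$ overlap $h$. In both cases $\dot\pi\ge-C\pi/\tau$. Thus $Y_t=e^{Ct/\tau}\pi_t$ satisfies $\dot Y-\mathcal GY\ge0$. Since the propagators are positive,
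\begin{equation}
\rho_t\le Y_t\le C\pi_t .
\label{dom}
\end{equation}

\emph{ii) Conservation of the logical operator.} This is a time-dependent form of the argument in \cite{CLBT}. Take $Y_t=\rho_t\bar P_t$. Since $\bar P_t$ commutes with $H(t)$,
\[
\dot Y-\mathcal GY=\rho\,\dot{\bar P}-\sum_{A,\omega}\gamma(\omega)\Bigl(A_\omega\rho\,[\bar P,A_\omega^\dagger]-\tfrac12\rho\,[\bar P,A_\omega^\dagger A_\omega]\Bigr),
\]
where $\dot{\bar P}$ is $0$ or $-i[h,\bar P]/\tau$. Each of the $O(N)$ terms contains a factor $\rho[\bar P,B]$ with $B$ local. By Lemma 3 one may insert $I-\Pi$ after $\rho$, with $\Pi$ conjugated by $R_\lambda$ in a rotation. By Cauchy--Schwarz, (\ref{dom}) and Lemma 2,
\[
\|\rho(I-\Pi)\|_1\le[\Tr\rho(I-\Pi)]^{1/2}\le C(Ne^{-\kappa L})^{1/2}.
\]
Now (\ref{duh}) yields
\begin{equation}
\|\Phi_t(\pi_0\bar P_0)-\rho_t\bar P_t\|_1\le Cte^{-cL}.
\label{cons}
\end{equation}
For a frozen Hamiltonian $\rho_t=\pi$ at all times, and the same computation proves (\ref{life}). For $t\le\tau\le e^{\sqrt L}$ the right side of (\ref{cons}) is at most $C/\tau$. To prove (\ref{step}) it remains to bound $\|\rho_t-\pi_t\|_1$.

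\emph{iii) Tuning.} Here $\rho_t$ is a function of the syndrome. Write $\rho_t=(1+u)\pi_t$ and $v=\mathrm{Var}_{\pi_t}u$. By (\ref{dom}), $\|u\|_\infty\le C$. Reversibility of the chain gives
\[
\dot v=-2\mathcal D(u)-\sum_s(1+u(s))^2\,\dot\pi_t(s)\le-2\mathcal D(u)+C/\tau .
\]
With $\Lambda=L^{20}e^{C_1m}$, Lemma 5 turns this into $\dot v\le-2(v-CNe^{-m})/\Lambda+C/\tau$. Since $v(0)=0$,
\[
v\le CNe^{-m}+C\Lambda/\tau .
\]
Choose $m=\lceil2\alpha\ln\tau\rceil$ with $2\alpha\le1/(C_1+1)$. Then $\|\rho_t-\pi_t\|_1\le\sqrt v\le CL^{10}\tau^{-\alpha}$.

\emph{iv) Rotation.} In the frame rotating with $R_\lambda$, the Hamiltonian $H$ and its Gibbs state $\pi$ are constant, and
\[
\dot\rho=\tilde{\mathcal G}_\lambda\rho+\frac i\tau[\tilde h,\rho],\qquad
\tilde{\mathcal G}_\lambda=-i[H,\cdot\,]+\tilde{\mathcal L}_\lambda,\qquad \tilde h=R_0^\dagger hR_0 .
\]
The dissipator $\tilde{\mathcal L}_\lambda$ has the form (\ref{me}) with couplings $R_\lambda^\dagger AR_\lambda$. Introduce the Hilbert norm $\|y\|_\pi=\|\pi^{-1/4}y\pi^{-1/4}\|_2$, which dominates $\|y\|_1$ by H\"older's inequality.

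By detailed balance \cite{KFGV}, $\tilde{\mathcal L}_\lambda$ and $[H,\cdot\,]$ are commuting self-adjoint maps for this norm. Let $\mathcal N$ be the orthogonal complement of the kernel of $[H,\cdot\,]$. It is invariant under every $\tilde{\mathcal G}_\lambda$. Since $H$ has integer spectrum, for $y\in\mathcal N$
\[
\|\tilde{\mathcal G}_\lambda y\|_\pi^2=\|[H,y]\|_\pi^2+\|\tilde{\mathcal L}_\lambda y\|_\pi^2\ge\|y\|_\pi^2 .
\]
The operator $z=i[\tilde h,\pi]$ has no matrix elements between equal energies, so $z\in\mathcal N$. As in i), $\|z\|_\pi\le C$. Hence $y_\lambda=-\tilde{\mathcal G}_\lambda^{-1}z\in\mathcal N$ has $\|y_\lambda\|_\pi\le C$.

Only the couplings that overlap $h$ depend on $\lambda$. Left or right multiplication by a bounded operator of definite, bounded frequency is bounded in $\|\cdot\|_\pi$. So $\partial_\lambda\tilde{\mathcal L}_\lambda$ has norm at most $C$, and so does $\partial_\lambda y_\lambda=-\tilde{\mathcal G}_\lambda^{-1}(\partial_\lambda\tilde{\mathcal L}_\lambda)y_\lambda$. The function $\pi+y_\lambda/\tau$ solves the equation of motion up to the residual $(\partial_\lambda y_\lambda-i[\tilde h,y_\lambda])/\tau^2$. By (\ref{duh}), $\|\rho_t-\pi\|_1\le C/\tau$. \qed

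\bigskip
\noindent\textbf{Appendix III. Construction of the moves}
\medskip

We prove Proposition 2. Changing the dimension of a code to reach a universal gate set is an idea of \cite{jump}, and local CCZ circuits on toric codes are known \cite{CCZ}. Here the circuits must also map admissible Hamiltonians to admissible Hamiltonians.

\emph{Hadamard, NOT and SWAP.} Hadamard gates on all active spins map $H_\ell$ to $H_{-\ell}$ and exchange the two logical operators. The operator $X(\xi)$ and the site-by-site swap commute with the standard Hamiltonian. The condition on syndromes is evident in all three cases.

\emph{Change of length.} By conjugation with Hadamard gates it is enough to treat a positive axis, possibly of initial length 0. Let $K$ end at the layer $2j$, and let $K'$ contain also the layers $2j+1$ and $2j+2$. Make the new cells into an acyclic complex $D$ with boundary $[2j+1]\otimes x\mapsto[2j+2]\otimes x\mapsto0$. Define $\phi:K\oplus D\to K'$ as the identity on all cells except
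\[
\phi([2j+2]\otimes x)=\partial([2j+1]\otimes x)=[2j+2]\otimes x+[2j]\otimes x+[2j+1]\otimes\partial_\perp x .
\]
This is a chain map, because $K$ is a subcomplex of $K'$ and $\partial^2=0$. It has bounded range, and as a matrix it is its own inverse.

The nontrivial checks of $D$ are a single $X$ on each active spin of layer $2j+2$ and a single $Z$ on each active spin of layer $2j+1$. Hadamard gates on the former spins thus turn the old code, with its idle spins, into the code of $K\oplus D$. Follow them by $|a\rangle\mapsto|\phi a\rangle$, which is a product of commuting CNOT gates with boundedly many on each spin. Call the whole circuit $V$.

The map $\phi$ transforms $Z$-syndromes by $\phi$ and $X$-syndromes by $\phi^T$. The old and new syndromes are therefore bounded-range linear functions of each other. This gives the condition on syndromes, and shows that $VH_\ell V^\dagger$ is admissible for the new shape. Since $\phi$ maps boundaries onto boundaries and fixes $\xi$, the logical action is the identity. Shrinking uses $V^\dagger$, with $H_1$ and $H_2$ exchanged.

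\emph{CCZ.} Each axis is positive for exactly one of the three blocks. Let $a$ be a one-dimensional chain of the positive type and $b,c$ chains of the negative type. Put
\[
\theta(a,b,c)=\sum_{x\ \rm even}a_xb_xc_x+\sum_{x\ \rm odd}a_x(b_{x-1}c_x+b_xc_{x+1}).
\]
Write $b_\pm=b_{x\pm1}$ and $c_\pm=c_{x\pm1}$. The expressions $\theta(\partial a,b,c)$, $\theta(a,\partial b,c)$ and $\theta(a,b,\partial c)$ involve $a_x$ only for odd $x$, with the coefficients
\[
b_-c_-+b_+c_+,\qquad (b_-+b_+)c_+,\qquad b_-(c_-+c_+).
\]
These sum to zero. Let $\Theta$ be the tensor product of six such forms, with the positive block in the first slot on each axis. Then
\begin{equation}
\Theta(\partial a,b,c)+\Theta(a,\partial b,c)+\Theta(a,b,\partial c)=0 .
\label{leib}
\end{equation}
On cycles $\Theta$ therefore depends only on homology classes. It equals 1 on the three representatives $\xi$. So the operator $V|a,b,c\rangle=(-1)^{\Theta(a,b,c)}|a,b,c\rangle$ acts on the code space as CCZ. It is a product of commuting local CCZ gates, with boundedly many on each spin.

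This $V$ does not commute with the standard Hamiltonian, so we modify the latter. For an $X$-check $y$, let $\Pi_y$ project on the states satisfying all checks of type i) of the three blocks within distance 2 of $y$. If $y$ lies in the first block, (\ref{leib}) gives
\[
\Theta(\partial y,b,c)=\Theta(y,\partial b,c)+\Theta(y,b,\partial c),
\]
which vanishes on the range of $\Pi_y$. The other blocks are analogous. Hence $V$ commutes with $\Pi_yX(\partial y)$. Replace the energy of each $X$-check by
\[
I-\Pi_y\,\frac{I+X(\partial y)}2 .
\]
The resulting Hamiltonian is an integer-valued sum of local functions of $s$ and is at least $|s|$. It is thus admissible, and it commutes with $V$ term by term. Take it as $H_1=H_2$. Termwise commutation also shows that checks farther than 2 from $s$ remain satisfied. \qed

\bigskip
\noindent\textbf{Appendix IV. Reversible erasure of a stable bit}
\medskip

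We prove Theorem 3. All estimates below hold in both directions along the path.

\emph{i) Pinning.} Shrink the ferromagnet to one spin, using Proposition 1 with $P=I$. Switch on the check $Z$ of that spin. This two-state chain has an ordinary Poincar\'e inequality, so Appendix II iii) applies. Then regrow the square with a check $Z$ on every spin of its bottom row.

The \emph{pinned} complex used here has an additional layer $-1$ on one negative axis and is acyclic. The growth circuit is unchanged. Lemma 1 holds by starting the sweep from an empty layer $-2$. Hence Lemmas 2 and 5 and the estimate (\ref{step}) for $P=I$ hold too. The system thus follows its Gibbs state up to the full pinned ferromagnet. There the syndrome consists of the broken bonds and the flipped bottom spins, and it determines the configuration. Idle spins play no further role.

\emph{ii) A counting observation.} Suppose a configuration has at most $m\le L/12$ broken bonds and at most $6Lm$ flipped spins. Then no column is completely flipped. Otherwise each row would be completely flipped or contain a broken bond, giving $L+1\le6m+m$. Each flipped bottom spin therefore has a broken bond in its column, so
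\begin{equation}
\#\{\text{flipped bottom spins}\}\le\#\{\text{broken bonds}\}.
\label{count}
\end{equation}

\emph{iii) Unpinning.} Tune the bottom fields to zero one at a time. Let $\Omega$ be the set of configurations whose pinned syndrome $s$ has all clusters of size at most $L/12$. Lemma 1 and (\ref{count}), applied to each cluster, give $E(s)\ge|s|/2$ on $\Omega$ for all nonnegative fields.

Consider the chain in which jumps out of $\Omega$ are suppressed. It is reversible for $\mu_t=\pi_t(\,\cdot\,|\Omega)$. Deleting or exchanging clusters preserves $\Omega$, so Lemma 2 holds for $\mu_t$. The paths in Lemma 5 have clusters of size $O(m^2)$. For $m=\lceil2\alpha\ln\tau\rceil$ and small $\alpha$ they stay in $\Omega$. By Appendix II i) and iii), the restricted chain follows $\mu_t$ with error $CL^{10}\tau^{-\alpha}$ per step.

A jump can leave $\Omega$ only if a cluster of size at least $cL$ is present. By (\ref{dom}), Lemma 2 and (\ref{duh}), the true and restricted evolutions differ by at most $C\tau N^2e^{-cL}$ per step. At the start of unpinning, $\pi(\Omega)\ge1-CNe^{-L/12}$.

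\emph{iv) The final state.} Let $\pi$ now be the Gibbs measure without fields, and identify $F(g)$ with the set of spins it flips. The event $\bar Z=1$ has probability $1/2$. It means that the configuration is the sum of the $F(g)$ over its bond pieces.

Every configuration in $\Omega$ has $\bar Z=1$. Indeed, take the configuration of one pinned cluster and add the $F(g)$ of its bond pieces. The result has no broken bonds and at most $12L\cdot L/12<(L+1)^2$ flipped spins, so it is zero.

Conversely, consider a configuration outside $\Omega$ with $\bar Z=1$. Up to probability $CNe^{-\sqrt L}$, all its bond pieces have size at most $\sqrt L$. Build it by adding the sets $F(g)$ one at a time. By (\ref{count}) each addition changes at most $2\sqrt L$ pinned checks. The last partial sum before the first exit from $\Omega$ must therefore have a cluster of size $j\ge c\sqrt L$. At least $j/2$ of its checks are bonds, and these form a union of pieces of the final bond syndrome. Deleting them lowers the energy by at least $j/2$. The count in Lemma 2 bounds the probability of this event by $CNe^{-c\sqrt L}$.

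It follows that $\pi(\Omega)=\frac12-O(Ne^{-c\sqrt L})$, and that the final $\mu$ is within $CNe^{-c\sqrt L}$ of $\Enc(|0\rangle\langle0|)$.

\emph{v) Work.} The ideal work is the change of the free energy during pinning, plus the change of the free energy restricted to $\Omega$ during unpinning. The path is closed, so their sum is
\[
kT\ln\frac{\pi_{\rm pinned}(\Omega)}{\pi(\Omega)}=kT\ln2+O(Ne^{-c\sqrt L}).
\]
There are $O(L^7)$ steps, and their errors add as in Theorem 1. \qed

\end{document}
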